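\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{PERRON VECTORS OF NONNEGATIVE TENSORS:\\ A THEORY WITHOUT IRREDUCIBILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the multilinear Perron-Frobenius theorem to all nonnegative tensors. The positive eigenvector, which need not exist, is replaced by a generalized Perron vector that gives the exact asymptotics $c\,r^m m^{\alpha}$ of every coordinate of the power iteration. The exponents $\alpha$ are rational, and we find their largest possible value. We also determine the algebraic multiplicity of every eigenvalue of maximal modulus. As an application, the shifted power method converges for every nonnegative tensor, and we decide when it does so geometrically.
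\end{abstract}

\section{INTRODUCTION}

An irreducible nonnegative matrix has a positive eigenvector, unique up to scale. A reducible one may have none, but the theory does not stop there. By results of Rothblum \cite{Ro} and Friedland and Schneider \cite{FS}, if $A\ge0$ has no zero row and $\bx>0$, then along suitable arithmetic progressions of $m$,
\begin{equation}\label{law}
(A^m\bx)_i\sim c_i\,r_i^m\,m^{\alpha_i}.
\end{equation}
The rates $r_i$ and the integers $\alpha_i\le n-1$ can be read from the Frobenius normal form. The irreducible case is the one in which this form has a single block.

Now let $A\in\R^{n\times\dots\times n}$ be a nonnegative tensor of order $k\ge2$, and put $d=k-1$. Taking powers of vectors coordinatewise, the eigenpairs of Lim \cite{Lim} and Qi \cite{Qi} are the solutions, with $\bx\neq\mathbf 0$, of
\[
f(\bx):=A(I_n,\bx,\dots,\bx)=\lambda\bx^{d},\qquad
f_i(\bx)=\sum\nolimits_{j_2,\dots,j_k}a_{ij_2\cdots j_k}x_{j_2}\cdots x_{j_k}.
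\]
The largest modulus of a complex eigenvalue is the spectral radius $\rho(A)$. The role of $A^m\bx$ is played by the power iteration \cite{NQZ}
\begin{equation}\label{iter}
\bx(m+1)=F(\bx(m)),\qquad F(\bx):=f(\bx)^{1/d}.
\end{equation}

Lim's theorem \cite[Theorem 1]{Lim} asserts that an irreducible $A$ has a unique nonnegative eigenvector, which is positive. A complete proof was given by Chang, Pearson, and Zhang \cite{CPZ}. Friedland, Gaubert, and Han \cite{FGH} showed that weak irreducibility suffices for a unique positive eigenvector, and that weak primitivity makes the normalized iteration converge. For general $A\ge0$, the spectral radius has a nonnegative eigenvector \cite{YY} and can be computed block by block \cite{HHQ}. Hu and Qi \cite{HQ} decided when a positive eigenvector exists. Whenever one does, the shifted iteration converges geometrically, by Lins \cite{Lins}. Beyond that case, it is known from general principles that bounded orbits are asymptotically periodic \cite{AGLN} and that the limits of $x_i(m)^{1/m}$ exist \cite{BGV}. These results do not give the limiting direction of an orbit that outgrows $\rho(A)^{m/d}$, and we know of no earlier analogue of \eqref{law} for $k\ge3$.

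We will prove \eqref{law} for every nonnegative tensor (Theorems \ref{main} and \ref{all}). The vector $\bc$ solves an explicit system of equations, and we describe all positive solutions of that system. For irreducible tensors this description reduces to Lim's theorem.

Two things change from the matrix case. A block may depend on blocks that come after it in the normal form, so one cannot simply solve for the blocks in turn. Also, the exponents $\alpha_i$ may be fractional, and their largest possible value is $1+d+\dots+d^{n-2}$.

The algebraic half of the matrix theorem, the simplicity of the Perron root, can also be treated without irreducibility. Fan \cite{Fan} conjectured that for a connected uniform hypergraph, the algebraic multiplicity of the spectral radius equals the number of its eigenvectors up to scale. Zheng \cite{Zh} recently proved this. Theorem \ref{mult} gives the multiplicity for every nonnegative tensor with $\rho(A)>0$, whether or not it is symmetric or weakly irreducible.

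\section{TENSORS, TERMS, AND CLASSES}

A \textit{term in row $i$} is a tuple $\tau=(i;j_2,\dots,j_k)$ with $a_\tau:=a_{ij_2\cdots j_k}>0$. We say that it \textit{involves} $j_2,\dots,j_k$, and for $u\in\R^n$ we write
\[
\tau(u):=(u_{j_2}+\dots+u_{j_k})/d.
\]
The digraph of $A$ has an arc $i\to j$ if some term in row $i$ involves $j$. The tensor is \textit{weakly irreducible} if this digraph is strongly connected; a one-dimensional tensor always qualifies. We will use the following fact \cite{FGH,YY}: a nonzero weakly irreducible $A\ge0$ has a positive eigenvector, unique up to scale, and its eigenvalue is $\rho(A)>0$. This eigenvector is called a \textit{Perron vector}.

Write $A_C$ for the principal subtensor on a set $C$ of indices. Choose a strong component $C_1$ of the digraph with no outgoing arc, and repeat with the principal subtensor on the remaining indices. This yields the partition of Hu, Huang, and Qi \cite{HHQ} into \textit{classes} $C_1,\dots,C_N$. Each $A_{C_j}$ is weakly irreducible, and each term in a row of $C_j$ is of one of two kinds:
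\begin{itemize}
\item an \textit{internal} term involves only indices of $C_j$;
\item an \textit{exit} involves at least one index of an earlier class, and may involve later classes as well.
\end{itemize}
If $A_C\ne0$, the \textit{period} $q_C$ is the greatest common divisor of the cycle lengths in the digraph of $A_C$.

Put $\ell_C=d^{-1}\log\rho(A_C)$, which is $-\infty$ if $A_C=0$. Fix $\phi\in\R^n$ such that $e^{\phi}$ restricts to a Perron vector of every nonzero $A_C$. On such a class,
\[
(P_Cy)_i:=\sum\nolimits_{\tau\text{ internal}}a_\tau e^{d(\tau(\phi)-\phi_i-\ell_C)}\,\tau(y)
\]
defines an irreducible stochastic matrix. Here and below, sums over terms run over row $i$. We write $\pi$ for the stationary distribution of $P_C$, which is positive. If a vector $z$ is constant on classes, $z_C$ denotes its value on $C$.

\begin{proposition}\label{pot}
There is a vector $\psi\ge\one$, constant on classes, such that
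\begin{equation}\label{psi}
\tau(\psi)\le\psi_C-1\quad\text{for every exit $\tau$ of every class $C$.}
\end{equation}
Consider any system that equates each $z_C$ with the maximum of a nonempty finite list of expressions, each being a real constant $b$ or $b+\tau(z)$ with $\tau$ an exit of $C$. It has a unique solution, and iteration from any starting point converges to it.
\end{proposition}

\begin{proof}
Take $\psi_{C_j}=(2d)^N-(2d)^{N-j}$. An exit of $C_j$ puts weight at least $1/d$ on earlier classes, so
\[
\tau(\psi)\le(2d)^N-2(2d)^{N-j}\le\psi_{C_j}-1.
\]
By \eqref{psi}, the right-hand side of the system is a strict contraction for the norm $\max_C|z_C|/\psi_C$.
\end{proof}

\section{GROWTH RATES AND GENERALIZED PERRON VECTORS}

Until the end of the proof of Theorem \ref{main}, we assume that every row of $A$ has a term. Proposition \ref{pot} then defines a vector $g$, constant on classes, by
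\begin{equation}\label{g}
g_C=\max\bigl(\{\ell_C\}\cup\{\tau(g):\tau\text{ an exit of }C\}\bigr),
\end{equation}
and we put $r_i=e^{g_i}$. An exit of $C$ is \textit{active} if $\tau(g)=g_C$. There are three types of classes:
\begin{itemize}
\item $C$ is \textit{free} if $g_C=\ell_C$ and $C$ has no active exit;
\item $C$ is \textit{resonant} if $g_C=\ell_C$ and $C$ has an active exit;
\item $C$ is \textit{driven} if $g_C>\ell_C$, in which case it has an active exit.
\end{itemize}
Note that $C_1$ is free. A second use of Proposition \ref{pot} defines $\alpha$ by
\begin{equation}\label{alpha}
\alpha_C=\begin{cases}
0&\text{if $C$ is free},\\
\max_{\tau\text{ active}}\tau(\alpha)+1/d&\text{if $C$ is resonant},\\
\max_{\tau\text{ active}}\tau(\alpha)&\text{if $C$ is driven}.
\end{cases}
\end{equation}
An active exit that attains the maximum is \textit{tight}. Iterating from $0$ shows that $\alpha\ge0$, so $\alpha_C\ge1/d$ on resonant classes.

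A union $W$ of classes is \textit{quiet} if it contains no resonant class and its active exits involve only indices of $W$. For example, a free class is quiet. The same iteration shows that $\alpha=0$ on a quiet set, so all its active exits are tight.

Nested equations like \eqref{g} and \eqref{alpha} are familiar from multichain Markov decision processes \cite{Pu}, and the link between nonnegative tensors and such processes is developed in \cite{FG}. The increment $1/d$ appears because a row adds its terms instead of selecting the largest.

\begin{proposition}\label{index}
Each $\alpha_i$ is rational and at most $1+d+\dots+d^{n-2}$. The bound is attained for all $n,k\ge2$.
\end{proposition}

\begin{proof}
Keeping one tight exit in each nonfree class turns \eqref{alpha} into a rational linear system. Its solution is unique by Proposition \ref{pot}, and hence rational.

Let $M=\max_i\alpha_i$ and $Y_j=\min_{l\le j}(M-\alpha_{C_l})$, so that $Y_1=M$ and $Y_N=0$. For $j\ge2$, equation \eqref{alpha} gives $\alpha_{C_j}\le 1/d+M-Y_{j-1}/d$. Thus $Y_{j-1}\le dY_j+1$, and $M\le1+d+\dots+d^{N-2}$.

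For equality, take $f_1=x_1^d$ and $f_j=x_j^d+x_{j-1}x_n^{d-1}$ for $2\le j\le n$. The classes are singletons, $g=0$, and all classes but the first are resonant. Equation \eqref{alpha} reads $\alpha_1=0$ and $\alpha_n-\alpha_{j-1}=d(\alpha_n-\alpha_j)+1$, which gives the claimed value for $\alpha_n$.
\end{proof}

For $h\in\R^n$, define
\[
J_i(h):=\sum_{\tau\text{ internal}}a_\tau e^{d(\tau(h)-h_i-g_i)},\qquad
B_i(h):=\sum_{\tau\text{ tight}}a_\tau e^{d(\tau(h)-h_i-g_i)}.
\]
We call $\bc=e^h$ a \textit{generalized Perron vector} of $A$ if
\begin{align}
J_i(h)&=1&&\text{for $i$ in a free or resonant class},\label{e1}\\
J_i(h)+B_i(h)&=1&&\text{for $i$ in a driven class},\label{e2}\\
\sum\nolimits_{i\in C}\pi_iB_i(h)&=d\alpha_C&&\text{for each resonant class $C$}.\label{e3}
\end{align}
Condition \eqref{e1} says that $\bc$ restricts to a Perron vector of $A_C$, that is, $h=\phi+t_C\one$ on $C$ for some $t_C\in\R$. Existence follows from a minimization in the manner of Collatz and Wielandt, which is also the approach of \cite{Lim}.

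\begin{proposition}\label{exist}
For any prescribed values of $t_C$ on the free classes, there is a generalized Perron vector with these values.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the closed set of those $h$ that satisfy \eqref{e1}, have the prescribed values, and satisfy \eqref{e2} and \eqref{e3} with $\le$ in place of $=$.

To see that $\mathcal S\ne\emptyset$, take $h=\phi+L\psi$ on the nonfree classes and let $L\to\infty$. By \eqref{psi}, every $B_i(h)$ tends to $0$. Meanwhile $J_i(h)=e^{d(\ell_C-g_C)}<1$ on driven classes, and $\alpha_C>0$ on resonant ones.

Next, $\mathcal S$ is bounded below. The constraints provide $M$ such that $\tau(h)\le h_i+M$ for all $h\in\mathcal S$ and all internal or tight terms $\tau$ in row $i$. If such a term involves $j$ and $\underline h=\min_l h_l$, then
\[
h_j-\underline h\le d(\tau(h)-\underline h)\le d(h_i-\underline h+M).
\]
From any nonfree class, internal terms lead to a tight exit, and that exit leads to an earlier class. So a path of fewer than $n$ such steps leads from an index where $h$ is least to an index $j$ in a free class. Hence $h_j-\underline h$ is bounded above, while $h_j$ is prescribed.

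It follows that $\sum_ih_i$ attains a minimum on $\mathcal S$. Suppose that an inequality is strict at the minimizer. Lower the corresponding $h_i$ (for \eqref{e2}) or $t_C$ (for \eqref{e3}) slightly. That inequality survives by continuity, and the others survive by monotonicity. This contradicts minimality.
\end{proof}

Periodicity is handled by the \textit{lift} $A^{[q]}$. Its index set is $\{1,\dots,n\}\times\Z/q\Z$, and for each term $\tau$ of $A$ and each $m$ it has the term
\[
\bigl((i,m+1);(j_2,m),\dots,(j_k,m)\bigr)
\]
with coefficient $a_\tau$. If $A_C\neq0$, every lifted arc of $A_C$ lies on a closed walk. The lifted digraph of $A_C$ is therefore a disjoint union of strong components, each projecting onto $C$. These components, together with the singletons over classes with $A_C=0$, are the classes of $A^{[q]}$.

A class over $C$ has the same spectral radius as $A_C$, since $e^\phi$ lifts. Its exits are lifts of exits of $C$, and every exit of $C$ occurs. By uniqueness in \eqref{g} and \eqref{alpha}, the lift has the same $g$, $\alpha$, types of classes, and tight exits as $A$. We regard a generalized Perron vector of $A^{[q]}$ as a $q$-periodic sequence $\bc(m)\in\R^n$.

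\section{APPROXIMATE ORBITS}

In the coordinates $u=\log\bx$, the iteration \eqref{iter} becomes $u(m+1)=T(u(m))$, where
\[
T_i(u)=d^{-1}\log\sum\nolimits_\tau a_\tau e^{d\tau(u)}.
\]
Integrating the derivative of $T$ along a segment gives
\begin{equation}\label{mvt}
T(u)-T(u')=P(u-u'),\qquad (Py)_i=\sum\nolimits_\tau\sigma_\tau\,\tau(y),
\end{equation}
where $\sigma_\tau$ is the average over the segment of $a_\tau e^{d\tau(\cdot)}/\sum_{\tau'}a_{\tau'}e^{d\tau'(\cdot)}$. The matrix $P$ is stochastic, so $T$ is nonexpansive in the $l^\infty$-norm.

For $m\ge1$, put $G(m)=mg+\alpha\log m$. Let $\mu_i(m)$ be $1$, $1/m$, or $0$ according as the class of $i$ is driven, resonant, or free. If $\lVert u-G(m)\rVert_\infty\le R$ and $\tau$ is a term in row $i$, then
\[
a_\tau e^{d(\tau(u)-G_i(m))}\asymp e^{dm(\tau(g)-g_i)}\,m^{d(\tau(\alpha)-\alpha_i)},
\]
with constants that depend only on $A$ and $R$. By \eqref{g} and \eqref{alpha}, there are $\gamma_0,\kappa_0\in(0,1)$ such that this quantity is
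\begin{equation}\label{size}
\begin{cases}
\asymp1&\text{if $\tau$ is internal},\\
\asymp\mu_i(m)&\text{if $\tau$ is tight},\\
O(m^{-\gamma_0}\mu_i(m))&\text{if $\tau$ is active but not tight},\\
O(\kappa_0^m)&\text{if $\tau$ is an inactive exit}.
\end{cases}
\end{equation}
Every row has a term of size $\asymp1$: an internal term if $A_C\neq0$, and otherwise a tight exit of the driven singleton $C$. So the weights $\sigma_\tau$ obey \eqref{size} too, when $u$ and $u'$ both lie within $R$ of $G(m)$.

A sequence is \textit{geometrically small} if it is $O(\kappa^m)$ for some $\kappa<1$. We call $w(m)=G(m)+O(1)$ an \textit{approximate orbit} if its \textit{defect}
\[
\delta(m):=T(w(m))-w(m+1)
\]
is geometrically small on free classes and is $O(m^{-\gamma_0}\mu_i(m))$ on the other classes. To build one we add a corrector of order $1/m$, as in the method of averaging.

\begin{proposition}\label{approx}
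If $e^h$ is a generalized Perron vector, there is $\xi\in\R^n$ such that $w(m)=G(m)+h+\xi/m$ is an approximate orbit. Its defect is geometrically small on every quiet set.
\end{proposition}

\begin{proof}
Put $\xi=0$ outside the resonant classes. On a resonant class $C$, solve
\begin{equation}\label{poisson}
\xi-P_C\xi=B(h)/d-\alpha_C\one.
\end{equation}
This is possible because $P_C$ is irreducible and, by \eqref{e3}, $\pi$ annihilates the right-hand side. We have
\begin{gather*}
\delta_i(m)=d^{-1}\log E_i(m)-\alpha_i\log(1+1/m)-\xi_i/(m+1),\\
E_i(m):=\sum\nolimits_\tau a_\tau e^{d(\tau(w(m))-G_i(m)-h_i-g_i)}.
\end{gather*}
On a driven class, \eqref{size} and \eqref{e2} give $E_i(m)=1+O(m^{-\gamma_0})$, as required. On a resonant class, \eqref{size} and \eqref{e1} give
\[
E_i(m)=1+\frac{d(P_C\xi)_i+B_i(h)}{m}+O(m^{-1-\gamma_0}),
\]
and \eqref{poisson} cancels the part of $\delta_i(m)$ of order $1/m$. On a quiet set, $\alpha$ and $\xi$ vanish, and the internal and active terms contribute exactly $1$ to $E_i(m)$. The remaining terms are geometrically small.
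\end{proof}

The next proposition controls all classes at once, which is how we deal with their dependence on later classes.

\begin{proposition}\label{stab}
\textup{(a)} Every orbit of $T$ is an approximate orbit.

\textup{(b)} If the difference of two approximate orbits is geometrically small on the free classes, then it is $O(m^{-\gamma})$ everywhere, for some $\gamma>0$.

\textup{(c)} If, in addition, both defects are geometrically small on a quiet set $W$, then so is the difference.
\end{proposition}

\begin{proof}
Fix $R$, and let $P(m)$ be any matrix \eqref{mvt} formed from two points within $R$ of $G(m)$. By \eqref{size}, there is $\eta=\eta(R)\in(0,1]$ such that $\sigma_\tau\ge\eta$ for internal terms and $\sigma_\tau\ge\eta\mu_i(m)$ for tight exits.

In each nonfree class $C$, choose a row $i_C$ that has a tight exit. Let $l(i)$ be the distance from $i$ to $i_C$ in the digraph of $A_C$. Define
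\[
\beta_i(m)=\mu_i(m)(\eta/2d)^{l(i)},\qquad y(m)=K\psi-\beta(m),\qquad K=2/\eta,
\]
with $\beta_i=0$ on free classes. Then $y(m+1)\ge y(m)$ and $\one\le y(m)\le M\one$, where $M=K\max_i\psi_i$. We claim that
\begin{equation}\label{lyap}
P(m)y(m)\le y(m)-\beta(m).
\end{equation}
In every row, $P(m)\psi\le\psi$ by \eqref{psi}, and $P(m)\beta(m)\ge0$. This settles the free rows. In row $i=i_C$, the tight exit gives
\[
K(P(m)\psi)_i\le K\psi_i-K\eta\mu_i(m)=K\psi_i-2\beta_i(m).
\]
In any other nonfree row $i$, some internal term involves an index $j$ with $l(j)=l(i)-1$. Therefore $(P(m)\beta(m))_i\ge(\eta/d)\beta_j(m)=2\beta_i(m)$. This proves \eqref{lyap}.

(a) Let $w$ be an approximate orbit given by Propositions \ref{exist} and \ref{approx}, and take $R=1+\sup_m\lVert w(m)-G(m)\rVert_\infty$. Put $Y(m)=(y(m)-\one/m)/M$, so that $0\le Y(m)\le\one$. By \eqref{lyap}, for all $m$ from some $m_0$ on,
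\[
Y(m+1)-P(m)Y(m)\ge\frac1M\Bigl(\beta(m)+\frac{\one}{m(m+1)}\Bigr)\ge|\delta(m)|.
\]
Let $u(m)$, $m\ge m_0$, be the orbit with $u(m_0)=w(m_0)$. Then $z=u-w$ satisfies $z(m+1)=P(m)z(m)+\delta(m)$. Induction gives $|z(m)|\le Y(m)\le\one$; at each step this bound keeps $u(m)$ within $R$ of $G(m)$, as needed for \eqref{lyap}. So one orbit is $G(m)+O(1)$, and by nonexpansiveness all orbits are. Their defects are zero.

(b) Choose $R$ to suit both sequences. Their difference satisfies $z(m+1)=P(m)z(m)+\epsilon(m)$, where $\epsilon_i(m)=O(m^{-\gamma_0}\beta_i(m))$ in nonfree rows. Put
\[
Y(m)=Lm^{-\gamma}y(m),\qquad\gamma=\min\{\gamma_0,\ (\eta/2d)^n/(2M)\}.
\]
In a nonfree row we have $\beta_i(m)\ge(\eta/2d)^n/m$. Using \eqref{lyap} and $(1+1/m)^{-\gamma}\ge1-\gamma/m$, we obtain
\[
\bigl(Y(m+1)-P(m)Y(m)\bigr)_i\ge Lm^{-\gamma}\bigl(\beta_i(m)-\gamma M/m\bigr)\ge\tfrac12Lm^{-\gamma}\beta_i(m).
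\]
Take $L$ so large that this dominates $|\epsilon_i(m)|$, that $|z(1)|\le Y(1)$, and that $|z(m)|\le Y(m)$ on the free classes for all $m$. Induction gives $|z(m)|\le Y(m)$ everywhere.

(c) Let $z^W$ agree with $z$ on $W$ and vanish elsewhere. In a row $i\in W$, only inactive exits can involve indices outside $W$. Their weights are geometrically small and $z$ is bounded, so
\[
z_i(m+1)=(P(m)z^W(m))_i+O(\kappa^m)
\]
for some $\kappa<1$. Increase $\kappa$ so that $(1-\kappa)M\le(\eta/2d)^n/2$ and so that $z(m)=O(\kappa^m)$ on the free classes. For $Y(m)=L\kappa^my(m)$, inequality \eqref{lyap} gives
\[
\bigl(Y(m+1)-P(m)Y(m)\bigr)_i\ge\tfrac12L\kappa^m(\eta/2d)^n
\]
in driven rows. For large $L$, the induction in (b) now yields $|z^W(m)|\le Y(m)$.
\end{proof}

\section{THE PERRON-FROBENIUS THEOREM}

\begin{theorem}\label{main}
Let $A\ge0$ have no zero row, and let $q$ be the least common multiple of the periods of its free classes.

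\textup{(a)} Given a Perron vector of $A_C$ for each free class $C$, there is exactly one generalized Perron vector of $A$ with these restrictions.

\textup{(b)} For every $\bx(0)>0$, there are $\gamma>0$ and a generalized Perron vector $\bc(m)$ of $A^{[q]}$ such that the iteration \eqref{iter} satisfies
\[
x_i(m)=c_i(m)\,r_i^m\,m^{\alpha_i}\bigl(1+O(m^{-\gamma})\bigr),\qquad i=1,\dots,n.
\]
On every quiet set, the relative error is geometrically small.
\end{theorem}

\begin{proof}
(a) Existence is Proposition \ref{exist}. If $e^h$ and $e^{h'}$ agree on the free classes, then so do their approximate orbits from Proposition \ref{approx}. Proposition \ref{stab}(b) forces $h=h'$.

(b) Let $u(m)=\log\bx(m)$. We first study a free class $C$. By Proposition \ref{stab}(a), the vector $v(m)=u(m)-mg-\phi$ is bounded on $C$. All exits of $C$ are inactive, so deleting them changes $T_i(u(m))$ by $O(\kappa_0^m)$. Applying \eqref{mvt} to $A_C$ and the points $u(m)$ and $mg+\phi$, we find that on $C$,
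\[
v(m+1)=Q(m)v(m)+O(\kappa_0^m).
\]
Here $Q(m)$ is stochastic, its entries on the arcs of $A_C$ are bounded below uniformly in $m$, and its other entries vanish.

Split $C$ into its cyclic subsets $D_t$, $t\in\Z/q_C\Z$, numbered so that arcs go from $D_{t+1}$ to $D_t$. Fix $t$. Let $v'(m)$ be the restriction of $v(m)$ to $D_{t+m}$, and let $o(m)=\max v'(m)-\min v'(m)$. For a large multiple $p$ of $q_C$, any two indices of one cyclic subset are joined by a walk of length $p$. A product of $p$ consecutive matrices $Q(m)$ thus has entries at least some $\varepsilon\in(0,1)$ on each $D_s\times D_s$. Consequently
\begin{gather*}
o(m+p)\le(1-\varepsilon)\,o(m)+O(\kappa_0^m),\\
|\max v'(m+1)-\max v'(m)|\le o(m)+O(\kappa_0^m).
\end{gather*}
So $o(m)$ is geometrically small, and the entries of $v'(m)$ converge geometrically to a common constant $b_{C,t}$.

Since $q_C$ divides $q$, the sets $\{(i,m):i\in D_{t+m}\}$ are the classes of $A^{[q]}$ over $C$. Apply Propositions \ref{exist} and \ref{approx} to $A^{[q]}$, prescribing the values $b_{C,t}$ on its free classes. We obtain $q$-periodic sequences $h(m)$ and $\xi(m)$. Put
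\[
w(m)=G(m)+h(m)+\xi(m)/m.
\]
The defect of $w$ in row $i$ at time $m$ equals the defect for the lift in row $(i,m+1)$. So $w$ is an approximate orbit for $A$, with geometrically small defect on quiet sets. By construction, $u-w$ is geometrically small on the free classes. Parts (b) and (c) of Proposition \ref{stab} finish the proof, with $\bc(m)=e^{h(m)}$; note that $\xi=0$ on quiet sets.
\end{proof}

Observe that the periods of resonant and driven classes do not enter $q$. The remaining assumptions, on zero rows and on $\bx(0)$, can be removed as well.

\begin{theorem}\label{all}
Let $A\ge0$ and $\bx(0)\ge0$ be arbitrary. There is an integer $q\ge1$ such that, along each residue class of $m$ modulo $q$, each $x_i(m)$ is either eventually zero or of the form
\[
c\,r^m m^{\alpha}\bigl(1+O(m^{-\gamma})\bigr),
\]
where $c,r,\gamma>0$ and $\alpha\ge0$ is rational.
\end{theorem}

\begin{proof}
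Let $U_m$ be the support of $\bx(m)$. Then $U_{m+1}$ is the set of rows having a term that involves only indices of $U_m$. Hence there are $p$ and $m_0$ with $U_{m+p}=U_m$ for $m\ge m_0$. We may assume that these sets are nonempty.

The principal subtensor of $A^{[p]}$ on $\{(i,m):m\ge m_0,\ i\in U_m\}$ has no zero row. Start its iteration from the positive vector with entries $x_i(m)$, $m_0\le m<m_0+p$. After $l$ steps, its entry at $(i,m_0+l)$ is $x_i(m_0+l)$. Now apply Theorem \ref{main}(b) and Proposition \ref{index}.
\end{proof}

\section{MULTIPLICITIES OF PERIPHERAL EIGENVALUES}

The characteristic polynomial $\Phi_A(z)$ is the resultant of the forms $H_i(z,\bx)=zx_i^d-f_i(\bx)$ \cite{Qi}. The algebraic multiplicity of $\lambda$ is the order of vanishing of $\Phi_A$ at $\lambda$.

For a class $C$ with $A_C\ne0$, associate with each internal term the vector
\[
v_\tau=\mathbf e_{j_2}+\dots+\mathbf e_{j_k}-d\,\mathbf e_i\in\Z^C.
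\]
Let $Z_C\subset\Z^C$ be the lattice of vectors with sum zero. Let $\Lambda_C$ be generated by the $v_\tau$, and $\Lambda'_C$ by their differences. Put
\[
s_C=[Z_C:\Lambda_C],\qquad\nu_C=[\Lambda_C:\Lambda'_C].
\]
These are the stabilizing and cyclic indices of $A_C$; see \cite{FHB,Fan}, where the group structure of the peripheral eigenvectors is described. The proof below follows Fan \cite{Fan} and Zheng \cite{Zh} in using Poisson's formula. A stationary distribution takes the place of the symmetry used there.

\begin{theorem}\label{mult}
Let $A\ge0$ and $|\lambda|=\rho:=\rho(A)>0$. The algebraic multiplicity of $\lambda$ is
\[
\sum\nolimits_C d^{\,n-|C|}s_C,
\]
where the sum runs over the classes with $\rho(A_C)=\rho$ and $(\lambda/\rho)^{\nu_C}=1$.
\end{theorem}

\begin{proof}
If the rows in a set $C$ involve only indices of $C$, and $C'$ is the complement, then
\[
\Phi_A=\Phi_{A_C}^{\,d^{|C'|}}\,\Phi_{A_{C'}}^{\,d^{|C|}}
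\]
by \cite{SSZ}. By induction, $\Phi_A=\prod_C\Phi_{A_C}^{\,d^{n-|C|}}$. So we may assume that $A$ is weakly irreducible and $n\ge2$, and we drop the subscript $C$. After rescaling variables, equations, and $z$, we may also assume that $\rho=1$ and $f(\one)=\one$.

Suppose that $H_i(\lambda,\bx)=0$ and that $|x_i|>0$ is maximal. Equality must hold in the triangle inequality. Hence $|x_j|=|x_i|$ whenever $i\to j$, and the Laurent monomial $\bx^{v_\tau}$ equals $\lambda$ for each term in row $i$. By strong connectivity, the eigenvectors for $\lambda$, up to scale, are exactly the characters of $Z$ that take the value $\lambda$ on every $v_\tau$.

We count these characters. If $u\in\R^n$ and $v_\tau\cdot u=t$ for all $\tau$, then the largest and smallest entries of $u$ show that $t=0$, and strong connectivity shows that $u$ is constant. So $\Lambda'$ has finite index in $Z$. The group $\Lambda/\Lambda'$ is cyclic, generated by any $v_\tau$. There are therefore $s$ eigenvectors if $\lambda^\nu=1$, and none otherwise.

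Let $A'$ be the principal subtensor on $\{1,\dots,n-1\}$. Then $\Phi_{A'}(\lambda)\neq0$. Otherwise the first $n-1$ equations would have a nonzero solution with $x_n=0$, and the maximal modulus would propagate along a path to $n$. For $z$ near $\lambda$, Poisson's formula \cite[Chapter 3]{CLO} gives
\[
\Phi_A(z)=\Phi_{A'}(z)^d\prod\nolimits_{\bx}H_n(z,\bx).
\]
The product runs over the $d^{n-1}$ solutions of $H_1=\dots=H_{n-1}=0$, $x_n=1$, counted with multiplicity. None of them escapes to infinity, so they vary continuously with $z$. Those that do not tend to an eigenvector contribute factors bounded away from $0$ and $\infty$. It remains to show that each eigenvector $\omega$, with $\omega_n=1$, contributes a simple zero.

Writing $\circ$ for the coordinatewise product, we have $H_i(z,\omega\circ\bx)=\lambda\omega_i^dH_i(z/\lambda,\bx)$. So it suffices to treat $\lambda=1$ and $\omega=\one$. There the Jacobian of $H$ in $\bx$ is $d(I-P_C)$, whose leading block of size $n-1$ is invertible because $P_C$ is irreducible and stochastic. The solution $\one$ is thus simple and continues to a holomorphic branch $\bx(z)$. Differentiating at $z=1$ gives
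\[
\one+d(I-P_C)\,\bx'(1)=\tfrac{\mathrm d}{\mathrm dz}H_n(z,\bx(z))\big|_{z=1}\,\mathbf e_n.
\]
Applying $\pi$ shows that the derivative on the right equals $1/\pi_n\ne0$.
\end{proof}

\section{APPLICATIONS}

We return to ordinary eigenvectors. Let $A\ge0$ have no zero row. Let $(r_*,\alpha_*)$ be the lexicographic maximum of the pairs $(r_i,\alpha_i)$, and let $U$ be the set of indices where it is attained. Write $\bc^U$ for the vector that agrees with $\bc$ on $U$ and vanishes elsewhere.

\begin{theorem}\label{power}
\textup{(a)} We have $r_*^d=\rho(A)$. For every generalized Perron vector $\bc$, the vector $\bc^U$ is an eigenvector for $\rho(A)$.

\textup{(b)} A positive eigenvector exists if and only if $r$ is constant and no class is resonant. In that case the positive eigenvectors are exactly the generalized Perron vectors.

\textup{(c)} If the free classes have period $1$ and $\bx(0)>0$, then $\bx(m)/\lVert\bx(m)\rVert_k$ converges to an eigenvector for $\rho(A)$ with support $U$. The error is $O(m^{-\gamma})$ for some $\gamma>0$. It is geometrically small if and only if $\alpha_*=0$.
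\end{theorem}

\begin{proof}
(a) For the approximate orbit $w$ of Proposition \ref{approx}, we have
\[
e^{w(m)}/(r_*^mm^{\alpha_*})\to\bc^U,\qquad F(e^{w(m)})=e^{w(m+1)+o(1)}.
\]
Continuity and homogeneity give $F(\bc^U)=r_*\bc^U$. Conversely, let $(\lambda,\mathbf y)$ be a complex eigenpair. Then $F(|\mathbf y|)\ge|\lambda|^{1/d}|\mathbf y|$. Any positive $\bx(0)\ge|\mathbf y|$ therefore has $\bx(m)\ge|\lambda|^{m/d}|\mathbf y|$, and Theorem \ref{main}(b) gives $|\lambda|\le r_*^d$.

(b) If $\bx(0)$ is a positive eigenvector, Theorem \ref{main}(b) shows that $r$ is constant and $\alpha=0$. Conversely, if $r$ is constant and no class is resonant, then every exit is tight and the free classes have no exits. Equations \eqref{e1} and \eqref{e2} then say precisely that $f(\bc)=r_*^d\bc^d$.

(c) Convergence and the error bound follow from (a) and Theorem \ref{main}(b) with $q=1$. Let $W=\{i:r_i=r_*\}$. Active exits of classes in $W$ involve only indices of $W$. If $\alpha_*=0$, then $W$ is quiet, and the coordinates outside $W$ are smaller by a geometric factor. If $\alpha_*>0$, consider the earliest class in $W$. It has no active exit, so it is free. Its normalized coordinates are $\asymp m^{-\alpha_*}$, and so they tend to $0$ but not geometrically.
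\end{proof}

Part (b) recovers the criterion of Hu and Qi \cite{HQ}. Together with Theorem \ref{main}(a), it shows that the positive eigenvectors, when they exist, have one degree of freedom for each free class. An irreducible tensor has a single class, and its nonnegative eigenvectors have no zero entry, since the support of such an eigenvector would exhibit a reduction. This is Lim's theorem.

A shift removes the hypotheses of part (c). The shifted iteration below is well established for weakly irreducible tensors \cite{HHQ}.

\begin{theorem}
Let $A\ge0$ be arbitrary, let $\theta>0$, and let $\bx(0)\ge0$ be nonzero. Put
\[
\bx(m+1)=\bigl(f(\bx(m))+\theta\,\bx(m)^d\bigr)^{1/d}.
\]
Then $\bx(m)/\lVert\bx(m)\rVert_k$ converges to a nonnegative eigenvector of $A$. If $\bx(0)>0$, its eigenvalue is $\rho(A)$.
\end{theorem}

\begin{proof}
The shifted tensor has the same eigenvectors as $A$, and its spectral radius is $\rho(A)+\theta$ because $\rho(A)$ is an eigenvalue of $A$ \cite{YY}. Its digraph has a loop at every index, so it has no zero row and all its periods are $1$. For $\bx(0)>0$, Theorem \ref{power}(c) applies.

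In general, the supports of $\bx(m)$ increase to a set $V$, and $f$ maps vectors supported in $V$ to vectors supported in $V$. Apply the positive case to $A_V$. An eigenvector of $A_V$, extended by zeros, is an eigenvector of $A$.
\end{proof}

We have not determined the best $\gamma$ for a given tensor, but for $k\ge3$ no positive value works in all dimensions. Take $n\ge3$ and
\[
f_1=x_1^d,\quad f_2=x_1^d+x_2^d,\quad f_3=x_1x_2^{d-1},\quad f_j=x_{j-1}x_2^{d-1}\quad(4\le j\le n).
\]
Then $g=0$, $\alpha_2=1/d$, and $\alpha_2-\alpha_j=d^{1-j}$ for $j\ge3$. The normalized iterates of \eqref{iter} converge to $\mathbf e_2$, and their last coordinate is $\asymp m^{-1/d^{n-1}}$. So the power method can converge far more slowly for tensors than the rate $1/m$ of a Jordan block.

\end{document}
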